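\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Split}{Split}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Arboricity Determines How Close Real Reliability Roots Come to $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The real roots of all-terminal reliability polynomials of simple graphs are known to be dense in $[-1,0]$. We prove that the real roots of a subgraph-closed class of simple graphs accumulate at $-1$ exactly when the class has unbounded arboricity, and that for arboricity $a$ their distance from $-1$ is $(\log a+O(1))/a$. If the class is also closed under a gluing operation, the roots are dense in the whole remaining part of $[-1,0]$. Thus the density theorem holds for bipartite graphs of arbitrarily large girth and fails for planar graphs. It also follows that the least real root of a simple graph on $n$ vertices is $-1+(2\log n+O(1))/n$. The main step is a zero-free interval, obtained from a coefficientwise comparison of generating functions.
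\end{abstract}

\maketitle

\section{Introduction}

The all-terminal reliability polynomial of a graph $G$ is
\[
\Rel(G;q):=\sum_{A}(1-q)^{|A|}q^{|E(G)|-|A|},
\]
where $A$ ranges over the edge sets of connected spanning subgraphs of $G$. For $q\in[0,1]$ it gives the chance that the surviving edges connect all the vertices, when edges are lost independently with probability $q$; see \cite{Colbourn}. For connected $G$, its roots are called the \emph{reliability roots} of $G$. They were first studied in connection with unimodality conjectures for the coefficients.

Brown and Colbourn \cite{BC} proved that real reliability roots of multigraphs lie in $[-1,0)\cup\{1\}$ and have closure $[-1,0]\cup\{1\}$. Complex roots can leave the unit disk \cite{RS,BMol,BPR}. Simple graphs differ from multigraphs at the left endpoint: Brown and DeGagn\'e \cite{BD} showed that they never have the root $-1$. Brown and McMullin \cite{BMc} proved that their real roots are dense in $[\beta,0]$, where $\beta\approx-0.5707$, and conjectured density in $[-1,0]$. The conjecture was proved by Omar \cite{Omar} and independently by Buys \cite{Buys}. Buys also proved density of the complex roots in the unit disk, and showed that real roots of complete graphs accumulate at $-1$.

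Both proofs use larger and larger complete graphs, and neither gives a rate. Omar asks for effective bounds, for other gadgets that serve the same purpose, and for the rate at which roots of explicit families approach $-1$. We show that a single parameter governs the approach to $-1$. The \emph{(fractional) arboricity} of $G$ is
\[
a(G):=\max\left\{\frac{e(S)}{|S|-1}\colon S\subseteq V(G),\ |S|\ge2\right\},
\]
where $e(S)$ is the number of edges inside $S$. For a class $\cC$ of graphs, let $\cR(\cC)$ be the set of real reliability roots of its connected members, and put
\[
a(\cC):=\sup_{G\in\cC}a(G),\qquad \eps(\cC):=1+\inf\cR(\cC).
\]
A \emph{necklace} is a long cycle with copies of a graph glued along consecutive edges; see Definition~\ref{def:necklace}. Logarithms are natural, and all implied constants are absolute.

\begin{theorem}\label{thm:main}
Let $\cC$ be a class of simple graphs that is closed under subgraphs and contains a cycle, and let $a=a(\cC)$.
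\begin{enumerate}
\item If $a=\infty$, then $\eps(\cC)=0$. If $a<\infty$, then $\eps(\cC)\ge 1/(20000a)$ and
\[
\eps(\cC)=\frac{\log a+O(1)}{a}.
\]
\item If $\cC$ is also closed under necklaces, then $\overline{\cR(\cC)}=[-1+\eps(\cC),0]\cup\{1\}$.
\end{enumerate}
\end{theorem}

The density theorem of Omar and Buys is the case in which $\cC$ contains every simple graph. At the other extreme, part (1) applies to the subgraphs of any single simple graph with a cycle. Some cases in between are the following.

\begin{corollary}\label{cor:classes}
For every $g$, the real reliability roots of simple bipartite graphs of girth at least $g$ have closure $[-1,0]\cup\{1\}$. Those of simple planar graphs have closure $[-1+\eps,0]\cup\{1\}$ for some $\eps$ with $10^{-5}<\eps<0.38$. In no proper minor-closed class of simple graphs do the real roots accumulate at $-1$.
\end{corollary}

We also obtain the optimal rates in terms of order and maximum degree.

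\begin{theorem}\label{thm:rate}
For $n\ge3$, the least real reliability root of a simple graph on $n$ vertices is
\[
-1+\frac{2\log n+O(1)}{n},
\]
and $K_n$ has a root of this form when $n\equiv0,3\pmod 4$. Moreover, there is a constant $C$ such that the class $\mathcal{D}_\Delta$ of simple graphs of maximum degree at most $\Delta$ satisfies, for all $\Delta\ge2$,
\[
\left[-1+\frac{2\log\Delta+C}{\Delta},0\right]\subseteq\overline{\cR(\mathcal{D}_\Delta)}\subseteq\left[-1+\frac{2\log\Delta-C}{\Delta},0\right]\cup\{1\}.
\]
\end{theorem}

Most of the work goes into the lower bound on $\eps(\cC)$. The usual deletion--contraction proofs of zero-free intervals, as in \cite{JS}, keep the edge weights in a set that is preserved when parallel edges are merged. Here the weight is $y=1/q<-1$, and merging multiplies weights, so they grow without bound. We instead show that the total effect of the parallel edges created by contraction is small.

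Section~\ref{sec:prelim} introduces necklaces and the generating functions we use, and proves a counting lemma for acyclic orientations. The results above are proved in Section~\ref{sec:main}. Section~\ref{sec:future} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $J$ be a connected graph with distinct terminals $u,v$. As in \cite{BMol}, the \emph{split reliability polynomial} $\Split(J;q)$ is defined like $\Rel(J;q)$, with the sum taken over spanning subgraphs that have exactly two components and separate $u$ from $v$.

\begin{definition}\label{def:necklace}
The \emph{necklace} $\cN_{i,j}(J)$ is obtained from a cycle of length $i+j\ge3$ by replacing $i$ consecutive edges with copies of $J$, each running from $u$ to $v$ in the same direction around the cycle. A class $\cC$ is \emph{closed under necklaces} if, for every connected $H\in\cC$ with adjacent terminals, $\cN_{i,j}(H)\in\cC$ for all sufficiently large even $i$ and $j$.
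\end{definition}

Necklaces of simple graphs are simple. Cycles of gadgets appear in \cite{BC,Buys}, and the idea of tuning a root by mixing gadgets with ordinary edges appears in \cite{BMc}. The next lemma is also close in spirit to the activity criterion of \cite{BPR}.

\begin{lemma}\label{lem:necklace}
Suppose $q_0\in(-1,0)$ and $\Rel(J;q_0)\Split(J;q_0)>0$. Then every neighborhood of $q_0$ contains a real reliability root of some $\cN_{i,j}(J)$, where $i,j$ can be taken even and arbitrarily large.
\end{lemma}

\begin{proof}
A spanning subgraph of the necklace is connected exactly when all $i+j$ pieces are connected, or one is split and the others are connected. Hence
\[
\Rel(\cN_{i,j}(J);q)=\Rel(J;q)^i(1-q)^j\left(1+\frac{q}{1-q}\bigl(j-ig(q)\bigr)\right),
\]
where $g(q)=(q-1)\Split(J;q)/(q\Rel(J;q))$. The rational function $g$ is positive at $q_0$ and negative on $(0,1)$, so it is not constant. Arbitrarily near $q_0$ there is therefore an interval $[q_1,q_2]\subset(-1,0)$ on which $\Rel(J;q)\neq0$ and $g>0$, with $g(q_1)\ne g(q_2)$. Let $i,j\to\infty$ through even values, with $j/i$ fixed strictly between $g(q_1)$ and $g(q_2)$. Eventually the last factor has opposite signs at $q_1$ and $q_2$.
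\end{proof}

It is convenient to change variables. For a graph $H$ on $n$ vertices put
\begin{equation}\label{eq:Z}
Z(H;y):=(-1)^{n-1}\sum_A(y-1)^{|A|}=(-1)^{n-1}y^{|E(H)|}\Rel(H;1/y),
\end{equation}
again summing over connected spanning subgraphs. For connected $H$ this equals $(1-y)^{n-1}T(H;1,y)$, where $T$ is the Tutte polynomial. If $H_p$ is the random spanning subgraph that keeps each edge independently with probability $p$, then
\begin{equation}\label{eq:thin}
\mathbb{E}\,Z(H_p;y)=Z(H;1-p(1-y)).
\end{equation}
Grouping all edge sets by their components gives
\begin{equation}\label{eq:partition}
y^{|E(H)|}=\sum_{\pi}(-1)^{n-|\pi|}\prod_{B\in\pi}Z(H[B];y),
\end{equation}
where $\pi$ ranges over the partitions of $V(H)$ and $H[B]$ is the subgraph induced on $B$.

For the rest of this section, fix a simple graph $G$ on a linearly ordered vertex set $V$, and fix $y=-z$ with $z\ge1$. Write $Z(B)=Z(G[B];y)$, and let $N_v$ be the set of neighbors of $v$. We identify subsets of $V$ with their indicator functions. Thus $P+N_v$ takes the value $2$ on $P\cap N_v$, while the symmetric difference $P\triangle N_v$ vanishes there.

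We work in the algebra $\mathbb{R}[x_v\colon v\in V]/(x_v^2\colon v\in V)$, with basis $x^S=\prod_{v\in S}x_v$. The order $\preceq$ and absolute values are taken coefficientwise. For $U\subseteq V$ and $k\colon V\to\mathbb{Z}_{\ge0}$, write $k(S)=\sum_{v\in S}k(v)$ and define
\[
F_U[k]:=\sum_{S\subseteq U}(-1)^{|S|}y^{e(S)+k(S)}x^S,\qquad R_U[k]:=\frac{F_U[k]}{F_U[0]}.
\]
These depend only on the values of $k$ on $U$, and shrinking $U$ amounts to setting variables to zero. Ratios of this kind are familiar from the repulsive lattice gas, which is the case $0\le y\le1$; see \cite{SS}. For $W\subseteq U$ put
\[
L_U(W):=\sum_{B\subseteq U,\ B\cap W\ne\emptyset}Z(B)x^B.
\]
By \eqref{eq:partition}, $F_U[0]=\exp(-L_U(U))$. Also, $F_U[k]=F_{U-v}[k]-y^{k(v)}x_vF_{U-v}[k+N_v]$ for $v\in U$. Dividing by $F_{U-v}[0]$, first for $k=0$ and then in general, and using $x_v^2=0$, we get
\begin{gather}
x_vR_{U-v}[N_v]=\sum_{v\in B\subseteq U}Z(B)x^B,\label{eq:block}\\
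R_U[k]=R_{U-v}[k]\bigl(1+x_vR_{U-v}[N_v]\bigr)-y^{k(v)}x_vR_{U-v}[k+N_v].\label{eq:rec}
\end{gather}
In particular, $L_U(W)=x_vR_{U-v}[N_v]+L_{U-v}(W-v)$ for $v\in W$.

\begin{definition}
An ordering $v_1,\dots,v_s$ of $S\subseteq V$ is \emph{$k$-feasible} if
\[
b_i:=k(v_i)+|N_{v_i}\cap\{v_1,\dots,v_{i-1}\}|\ge2\qquad\text{for all }i.
\]
An ordering induces an orientation of $G[S]$, from earlier to later vertices. Let $\nu(S,k)$ be the number of orientations induced by $k$-feasible orderings. Let $G_{S,k}$ be the multigraph obtained from $G[S]$ by adding a vertex $o$ joined to each $v\in S$ by $k(v)$ edges. Finally, let $\Phi(S,k)=\sum_A(z-1)^{|A|}$, summed over the connected spanning subgraphs of $G_{S,k}$.
\end{definition}

The next lemma reduces a general $k$ to indicator functions.

\begin{lemma}\label{lem:expand}
Given $U$ and $k$, let $P_S$ be the set on which $k+\sum_{v\in S}N_v$ is odd. Then
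\[
R_U[k]=\sum_{S\subseteq U}\varphi(S)\,x^SR_{U\setminus S}[P_S]
\]
for real numbers $\varphi(S)$ such that $\varphi(\emptyset)=1$, $|\varphi(S)|\le\Phi(S,k)$, and $\varphi(S)=0$ whenever $\nu(S,k)=0$.
\end{lemma}

\begin{proof}
Induct on $|U|$ and then on $k(U)$. The claim is trivial if $k\le1$ on $U$. Otherwise choose $v\in U$ with $k(v)\ge2$, and obtain $k'$ by lowering $k(v)$ by $2$. By \eqref{eq:rec},
\[
R_U[k]=R_U[k']+\bigl(y^{k(v)-2}-y^{k(v)}\bigr)x_vR_{U-v}[k+N_v].
\]
Expand both terms by induction. A $k'$-feasible ordering is $k$-feasible, and so is $v$ followed by a $(k+N_v)$-feasible ordering. This proves the vanishing statement. If $v\notin S$, then $\Phi(S,k)=\Phi(S,k')$. If $v\in S$, deletion and contraction of the edges $ov$ give
\[
\Phi(S,k)=\Phi(S,k')+\bigl(z^{k(v)}-z^{k(v)-2}\bigr)\Phi(S-v,k+N_v).
\]
The bound on $\varphi(S)$ follows from the triangle inequality.
\end{proof}

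The last lemma of this section is the only place where arboricity enters the proof of zero-freeness. Let $a_0$ be a sufficiently large absolute constant. Call a pair $(a,z)$ with $a\ge1$ and $1\le z\le1.02$ \emph{admissible} if
\[
\log z\le 10^{-4}/a,\qquad\text{or}\qquad a\ge a_0\ \text{ and }\ z^a\le10^{-9}a.
\]

\begin{lemma}\label{lem:count}
Let $(a,z)$ be admissible and $a(G)\le a$. If $S\ne\emptyset$, $k\le2$ on $S$, and $\nu(S,k)>0$, then
\[
\Phi(S,k)\le2000^{-|S|}\,\nu(S,k).
\]
\end{lemma}

\begin{proof}
Write $s=|S|$, $t=\log z$, $\Phi=\Phi(S,k)$ and $\nu=\nu(S,k)$. Let $m=\mu s\le(a+2)s$ be the number of edges of $G_{S,k}$, and let $d(v)$ denote degree in $G_{S,k}$. Every connected spanning subgraph contains a spanning tree, and there are at most $\prod_{v\in S}d(v)$ spanning trees. Since $(z-1)/z\le t$, we have
\begin{equation}\label{eq:Phi}
\Phi\le z^m\qquad\text{and}\qquad\Phi\le t^sz^m\prod_{v\in S}d(v).
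\end{equation}
The mean of $d(v)$ over $S$ is at most $2a+2$. If $t\le10^{-4}/a$, then $\Phi\le(tz^{a+2}(2a+2))^s\le2000^{-s}$, and we are done. So assume $a\ge a_0$ and $z^a\le10^{-9}a$.

Every $k$-feasible ordering gives the bound
\begin{equation}\label{eq:insert}
\nu\ge\prod_{i=1}^s(b_i-1),
\end{equation}
by an insertion argument like the one used to count acyclic orientations in \cite{GKKS}. Indeed, take any $k$-feasible ordering of $\{v_1,\dots,v_{i-1}\}$ and insert $v_i$ after exactly $j$ of its neighbors, where $2-k(v_i)\le j\le b_i-k(v_i)$. These $b_i-1$ choices are all feasible, and they extend the old orientation in different ways.

We apply \eqref{eq:insert} to a maximum adjacency ordering \cite{NI}: at each step, choose $v_i$ to make $b_i$ as large as possible. This ordering is feasible, because the first unchosen vertex of a fixed feasible ordering would always give $b_i\ge2$. Note that $\sum_ib_i=m$. For $i<l$, give an edge $v_iv_l$ the label
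\[
k(v_l)+|N_{v_l}\cap\{v_1,\dots,v_i\}|.
\]
The edges with later end $v_l$ receive the labels $k(v_l)+1,\dots,b_l$, once each. Since $v_i$ was preferred to $v_l$, the label of $v_iv_l$ is at most $b_i+1$.

Suppose first that $\mu<a/2$. Summing the reciprocals of the labels gives
\[
\sum_i\frac{d(v_i)-b_i}{b_i+1}\le\sum_l(1+\log b_l)\le s(1+\log a).
\]
So the mean of $d(v_i)/(b_i+1)$ is at most $2+\log a$. As $b_i+1\le3(b_i-1)$, the AM--GM inequality and \eqref{eq:insert} give $\prod_id(v_i)\le(6+3\log a)^s\nu$. Also $t\le(\log a)/a$ and $z^m\le a^{s/2}$. By \eqref{eq:Phi} and the choice of $a_0$,
\[
\Phi\le\left(\frac{(6+3\log a)\log a}{\sqrt a}\right)^s\nu\le2000^{-s}\nu.
\]

Now suppose that $\mu\ge a/2$, and let $n_j=|\{i\colon b_i\ge j\}|$. For $j\ge2$, at least $m-js$ edges have label greater than $j$. Both ends of each such edge are counted by $n_j$, so $an_j\ge(\mu-j)s$. Hence
\[
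\log\nu\ge\sum_{j\ge3}n_j\log\frac{j-1}{j-2}\ge\frac sa\sum_{3\le j\le\mu}\frac{\mu-j}{j}\ge\frac ma\left(\log\mu-\frac52\right).
\]
Thus $\nu\ge(a/26)^{m/a}$. Since $\Phi\le z^m\le(10^{-9}a)^{m/a}$ and $m/a\ge s/2$, we conclude that $\Phi\le(26\cdot10^{-9})^{s/2}\nu\le2000^{-s}\nu$.
\end{proof}

\section{Main Results}\label{sec:main}

The lower bound in Theorem~\ref{thm:main} comes from the following proposition. Its case $z=1$ is the theorem of Brown and DeGagn\'e \cite{BD}.

\begin{proposition}\label{prop:positive}
If $(a,z)$ is admissible, then $Z(G;-z)>0$ for every connected simple graph $G$ with $a(G)\le a$.
\end{proposition}

Fix such $G$, $a$ and $z$, keep the notation of Section~\ref{sec:prelim}, and let $\delta=1/50$. We will prove by induction on $|U|$ that, for all $P\subseteq V$ and $v\in V\setminus U$,
\begin{gather}
R_U[P]\succeq0,\tag{A}\label{eq:A}\\
\bigl|R_U[P+N_v]-R_U[P\triangle N_v]\bigr|\preceq\delta\,R_U[P]\,R_U[N_v].\tag{B}\label{eq:B}
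\end{gather}

An example shows what \eqref{eq:B} expresses. Think of $P$ as the neighborhood of an extra vertex. Merging that vertex with $v$ creates a double edge to each common neighbor, and passing from $P+N_v$ to $P\triangle N_v$ erases these double edges. If $U$ consists of $\ell\ge1$ pairwise nonadjacent common neighbors, then the coefficient of $x^U$ is $(1-z^2)^\ell$ in $R_U[P+N_v]$ and $0$ in $R_U[P\triangle N_v]$. So double edges can destroy positivity as soon as $z>1$. However, the coefficient in $R_U[P]R_U[N_v]$ is $(2+2z)^\ell$, which is much larger. In general, contracting a double edge creates further double edges, and we must control the whole cascade.

Both statements are trivial for $U=\emptyset$. In the next two lemmas we fix $n\ge1$ and \emph{assume that \eqref{eq:A} and \eqref{eq:B} hold whenever $|U|<n$}. By \eqref{eq:block}, this gives $Z(B)\ge0$ for $|B|\le n$.

\begin{lemma}\label{lem:compare}
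Let $|U|\le n$ and $P\subseteq V$. Then \eqref{eq:A} holds, and:
\begin{enumerate}
\item if $|U|<n$ and $v\notin U$, then $R_U[P+N_v]\preceq R_U[P]R_U[N_v]$;
\item if $W\subseteq U\cap P$, then $R_U[P]\succeq R_{U\setminus W}[P]\exp(0.9L_U(W))$;
\item if $W\cap P\subseteq D\subseteq W\subseteq U$, then
\[
R_U[P]\preceq R_{U\setminus W}[P]\exp\Bigl(1.05L_U(W)+1.05\sum_{u\in D}x_uR_{U\setminus W}[N_u]\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in U$, the induction hypothesis gives
\begin{equation}\label{eq:almost}
R_{U-v}[P+N_v]\succeq-\delta R_{U-v}[P]R_{U-v}[N_v].
\end{equation}
If $v\in U\cap P$, then \eqref{eq:rec} and $z\delta\le0.1$ yield
\[
R_U[P]\succeq R_{U-v}[P]\bigl(1+0.9x_vR_{U-v}[N_v]\bigr)\succeq0.
\]
Iterating this proves (2). It also proves \eqref{eq:A}, since $R_U[P]=1$ when $U\cap P=\emptyset$. For (1), apply \eqref{eq:A} to $R_{U\cup\{v\}}[P\setminus\{v\}]$ and read off the coefficient of $x_v$ in \eqref{eq:rec}.

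We prove (3) by induction on $|W|$, for all $U,P,D$ at once. The case $W=\emptyset$ is trivial. If there is a vertex $v\in W\setminus D$, then $v\notin P$, so \eqref{eq:rec} and \eqref{eq:almost} give
\[
R_U[P]\preceq R_{U-v}[P]\bigl(1+1.05x_vR_{U-v}[N_v]\bigr),
\]
and induction applies to $R_{U-v}[P]$. Otherwise $D=W$, and we choose any $v\in W$. Whether or not $v\in P$, \eqref{eq:rec} and \eqref{eq:B} give
\[
R_U[P]\preceq R_{U-v}[P]\bigl(1+1.05x_vR_{U-v}[N_v]\bigr)+zx_vR_{U-v}[P\triangle N_v].
\]
Apply induction to both $P$ and $P\triangle N_v$, with $W-v$ in place of both $W$ and $D$. The exponential factor, say $E$, is the same in the two cases. By \eqref{eq:B} and (1),
\[
R_{U\setminus W}[P\triangle N_v]\preceq(1+\delta)R_{U\setminus W}[P]R_{U\setminus W}[N_v].
\]
As $z(1+\delta)\le1.05$, we obtain
\[
R_U[P]\preceq R_{U\setminus W}[P]\,E\,\bigl(1+1.05x_vR_{U-v}[N_v]+1.05x_vR_{U\setminus W}[N_v]\bigr).
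\]
This is the required bound, because $1+x_vf=\exp(x_vf)$ for every $f$.
\end{proof}

We next construct a majorant that follows the cascade. A \emph{state} is a triple $\sigma=(U,k,A)$ with $|U|\le n$, $k\colon V\to\mathbb{Z}_{\ge0}$, and
\[
A\subseteq W:=\{u\in U\colon k(u)\ge2\}.
\]
Let $\theta=6/7$. For $B\subseteq U$ meeting $W$, put $\chi_\sigma(B)=1$ if $B\cap W$ is a single vertex $u$ and $k(u)\ge3$, and put $\chi_\sigma(B)=0$ otherwise. Define
\begin{align*}
m_\sigma(B)&:=1.7-0.2\,\theta^{|B\cap A|}+0.6\,\chi_\sigma(B),\\
M(\sigma)&:=R_{U\setminus W}[k]\exp\Bigl(\sum_{B\subseteq U,\ B\cap W\neq\emptyset}m_\sigma(B)Z(B)x^B\Bigr).
\end{align*}
On $U\setminus W$ the function $k$ is an indicator, so $M(\sigma)\succeq0$. Observe that $m_\sigma\ge1.05+1.05\chi_\sigma$. Therefore \eqref{eq:block} and Lemma~\ref{lem:compare}(3), with $D=\{u\in U\colon k(u)\ge3\}$, give
\begin{equation}\label{eq:majorant}
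R_U[\{u\colon k(u)\text{ is odd}\}]\preceq M(\sigma).
\end{equation}
For $v\in A$, let $A_{>v}$ and $A_{\ge v}$ be the corresponding final segments of $A$. Define the \emph{successor} state
\[
\sigma_v:=(U-v,\ k+N_v,\ A_{>v}\cup Y),\qquad\text{where } Y:=\{u\in U\cap N_v\colon k(u)\ge1\}.
\]

\begin{lemma}\label{lem:telescope}
Every state $\sigma=(U,k,A)$ satisfies $\sum_{v\in A}x_vM(\sigma_v)\preceq35M(\sigma)$.
\end{lemma}

\begin{proof}
Fix $v\in A$. Put $\tau=(U,k,A_{>v})$ and $j(B)=|B\cap A_{>v}|$. In the state $\sigma_v$, the role of $W$ is played by $W'=(W-v)\cup Y$. We claim that every $B\subseteq U-v$ meeting $W'$ satisfies
\begin{equation}\label{eq:share}
m_{\sigma_v}(B)\le m_\tau(B)\one_{B\cap W\ne\emptyset}+0.9\cdot\one_{B\cap W=\emptyset}+0.9\,\theta^{j(B)}\one_{B\cap Y\ne\emptyset}.
\end{equation}
There are three cases. If $B$ misses $Y$, then $B\cap W'=B\cap W$ contains no neighbor of $v$, so $m_{\sigma_v}(B)=m_\tau(B)$. If $B$ misses $W$, then $k+N_v$ equals $2$ on $B\cap W'$ and $j(B)=0$. The left side is then at most $1.7$, and the right side is $1.8$. Finally, suppose $B$ meets both $Y$ and $W$. Since $\chi_{\sigma_v}(B)=1$ forces $j(B)\le1$, we have $0.6\chi_{\sigma_v}(B)\le0.7\theta^{j(B)}$. Hence $m_{\sigma_v}(B)-m_\tau(B)\le0.9\theta^{j(B)}$, and \eqref{eq:share} is proved.

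Let $U_0=U\setminus(W\cup Y)=(U-v)\setminus W'$. By Lemma~\ref{lem:compare}(1),
\begin{equation}\label{eq:factor}
R_{U_0}[k+N_v]\preceq R_{U_0}[k]\,R_{U_0}[N_v].
\end{equation}
The two factors on the right will absorb the last two terms of \eqref{eq:share}. Since $k=1$ on $Y\setminus W$, Lemma~\ref{lem:compare}(2) gives
\begin{equation}\label{eq:first}
R_{U_0}[k]\exp\bigl(0.9L_{U\setminus W}(Y\setminus W)\bigr)\preceq R_{U\setminus W}[k].
\end{equation}
Since $Y\subseteq N_v$ and $U_0\subseteq(U-v)\setminus Y$, it also gives
\[
x_vR_{U_0}[N_v]\exp\bigl(0.9L_{U-v}(Y)\bigr)\preceq x_vR_{U-v}[N_v].
\]
In this inequality, substitute $\theta x_u$ for $x_u$ for every $u\in A_{>v}$. The factor $x_vR_{U_0}[N_v]$ is unchanged, so by \eqref{eq:block},
\begin{equation}\label{eq:second}
x_vR_{U_0}[N_v]\exp\Bigl(0.9\sum_{\substack{B\subseteq U-v\\ B\cap Y\ne\emptyset}}\theta^{j(B)}Z(B)x^B\Bigr)\preceq T_v:=\sum_{v\in B\subseteq U}\theta^{j(B)}Z(B)x^B.
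\end{equation}
Combining \eqref{eq:share}--\eqref{eq:second}, we get $x_vM(\sigma_v)\preceq M(\tau)T_v$.

Replacing $A_{>v}$ by $A_{\ge v}$ in $\tau$ raises $m_\tau(B)$ by $0.2(1-\theta)\theta^{j(B)}=\theta^{j(B)}/35$ if $v\in B$, and leaves it unchanged otherwise. Thus $M(U,k,A_{\ge v})=M(\tau)(1+T_v/35)$, and
\[
x_vM(\sigma_v)\preceq35\bigl(M(U,k,A_{\ge v})-M(U,k,A_{>v})\bigr).
\]
The sum over $v\in A$ telescopes to $35(M(\sigma)-M(U,k,\emptyset))\preceq35M(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
We first complete the induction. Lemma~\ref{lem:compare} has established \eqref{eq:A} for $|U|=n$. To prove \eqref{eq:B}, let $|U|=n$ and $v\notin U$, and put $k=P+N_v$ and $W=U\cap P\cap N_v$. We may assume $W\neq\emptyset$, since otherwise the left side of \eqref{eq:B} is zero. The state $\sigma^0=(U,k,W)$ has $m_{\sigma^0}\le1.7$. So parts (1) and (2) of Lemma~\ref{lem:compare} give
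\begin{equation}\label{eq:top}
M(\sigma^0)\preceq R_{U\setminus W}[P]\,R_{U\setminus W}[N_v]\exp(1.8L_U(W))\preceq R_U[P]\,R_U[N_v].
\end{equation}

A \emph{run} is a sequence $v_1,\dots,v_s$ for which the successive states $\sigma^i=(\sigma^{i-1})_{v_i}$ are defined. This means that $v_i$ belongs to the third entry $A^{i-1}$ of $\sigma^{i-1}$ for each $i$. We claim that every nonempty $S\subseteq U$ is the vertex set of at least $\nu(S,k)$ runs.

Take an orientation counted by $\nu(S,k)$. List $S$ as $v_1,\dots,v_s$ by always choosing the least unlisted vertex whose in-neighbors have all been listed. This ordering induces the given orientation, so it is $k$-feasible, and different orientations give different orderings. We check by induction on $l$ that $v_l\in A^{l-1}$. Let $i<l$ be the last index with $v_i$ adjacent to $v_l$, or let $i=0$ if there is none. Feasibility gives $v_l\in A^i$. At each step $h$ with $i<h<l$, the vertex $v_l$ was available but was not chosen. Hence $v_l>v_h$, and $v_l$ remains in $A^h$. This proves the claim.

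Let $P_S$ be as in Lemma~\ref{lem:expand}. The claim, \eqref{eq:majorant}, and $s$ applications of Lemma~\ref{lem:telescope} give
\[
\sum_{S\subseteq U,\ |S|=s}\nu(S,k)\,x^SR_{U\setminus S}[P_S]\preceq\sum_{\text{runs }v_1,\dots,v_s}x_{v_1}\cdots x_{v_s}M(\sigma^s)\preceq35^sM(\sigma^0).
\]
Since $P_\emptyset=P\triangle N_v$, Lemmas~\ref{lem:expand} and~\ref{lem:count} now yield
\[
\bigl|R_U[P+N_v]-R_U[P\triangle N_v]\bigr|\preceq\sum_{s\ge1}\left(\frac{35}{2000}\right)^sM(\sigma^0)\preceq\delta M(\sigma^0).
\]
With \eqref{eq:top}, this proves \eqref{eq:B}. The induction is complete, and Lemma~\ref{lem:compare} holds for sets of every size.

It remains to obtain strict positivity. We show by induction on $|B|$ that $Z(B)>0$ whenever $G[B]$ is connected. Choose $v\in B$ and put $U=B-v$. By \eqref{eq:block}, $Z(B)$ is the coefficient of $x^U$ in $R_U[N_v]$. Lemma~\ref{lem:compare}(2) gives $R_U[N_v]\succeq\exp(0.9L_U(U\cap N_v))$. Every component $K$ of $G[U]$ meets $N_v$, so $Z(B)\ge\prod_K(0.9Z(K))>0$.
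\end{proof}

The interval just obtained is nearly optimal among the subgraphs of every graph of large arboricity.

\begin{proposition}\label{prop:root}
If $G$ is simple and $a=a(G)$ is sufficiently large, then some connected subgraph of $G$ has a reliability root in $\bigl(-1,\,-1+(\log a+2)/a\bigr)$.
\end{proposition}

\begin{proof}
Passing to a subgraph, assume $G$ has $n\ge2$ vertices and $a(n-1)=\mu n$ edges. Simplicity gives $n\ge2a$, so $a-\frac12\le\mu\le a$. Put $t=(\log a+2)/a$, $z=e^t$ and $p=2/(1+z)$. For a spanning subgraph $H$ of $G$, let
\[
Q(H;y)=\sum_\pi\prod_{B\in\pi}Z(H[B];y),
\]
summed over the partitions of $V(G)$.

Suppose that $Z(\,\cdot\,;-z)$ is nonnegative on all subgraphs of $G$. Then $z^{|E(H)|}\le Q(H;-z)$ by \eqref{eq:partition}. Take $H=G_p$ and average. Distinct blocks of a partition are independent, so \eqref{eq:thin} gives
\[
(1-p+pz)^{\mu n}\le Q(G;-1).
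\]
The Tutte polynomial has nonnegative coefficients. Hence $|Z(G[B];-1)|$ is at most $2^{|B|-1}$ times the number of spanning trees of $G[B]$. After rooting its components, a forest is specified by choosing at most one edge at each vertex. Therefore
\[
Q(G;-1)\le\sum_{\text{forests }F\subseteq E(G)}2^{|F|}\le\prod_v(1+2\deg v)\le(1+4a)^n.
\]
But $1-p+pz=1+2(z-1)/(z+1)=\exp(t+O(t^2))$, so $(1-p+pz)^\mu=(e^2+o(1))a>1+4a$. This is a contradiction.

Thus some subgraph $H$, necessarily connected, has $Z(H;-z)<0$. Proposition~\ref{prop:positive} gives $Z(H;-1)>0$. By \eqref{eq:Z}, $H$ has a reliability root in $(-1,-e^{-t})\subseteq(-1,-1+t)$.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall from \cite{BC} that $\cR(\cC)\subseteq[-1,0)\cup\{1\}$. The cycle of length $\ell$ has the root $-1/(\ell-1)$, so $0\le\eps(\cC)<1$.

Suppose $a<\infty$. By Proposition~\ref{prop:positive} and \eqref{eq:Z}, $\eps(\cC)\ge1-1/z$ whenever $(a,z)$ is admissible. Taking $\log z=10^{-4}/a$ gives $\eps(\cC)\ge1/(20000a)$. For large $a$, taking $z^a=10^{-9}a$ gives $\eps(\cC)\ge(\log a-O(1))/a$. In the other direction, apply Proposition~\ref{prop:root} to graphs $G\in\cC$ with $a(G)\to a$. This gives $\eps(\cC)\le(\log a+2)/a$ for large finite $a$, and $\eps(\cC)=0$ for $a=\infty$. When $a$ is below an absolute constant, the asymptotic formula is trivial. This proves (1).

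For (2), the number $1$ is a root of every cycle, so it suffices to show that every transcendental $q\in(-1+\eps(\cC),0)$ lies in $\overline{\cR(\cC)}$. Choose a connected $G\in\cC$ with a real root $q_0<q$. Put $y=1/q$, $y_0=1/q_0$ and $p=(1-y_0)/(1-y)\in(0,1)$. By \eqref{eq:thin},
\[
\mathbb{E}\,Z(G_p;y)=Z(G;y_0)=0.
\]
Spanning trees contribute positively to this average. Hence some connected spanning subgraph $H$ has $Z(H;y)<0$, and we take $H$ minimal. It is not a tree, so it has an edge $e=uv$ with $H-e$ connected. Minimality and the transcendence of $y$ give $Z(H-e;y)>0$. As $y<0$, equation \eqref{eq:Z} shows that $\Rel(H;q)$ and $\Rel(H-e;q)$ have the same sign.

With terminals $u,v$, we have $\Split(H;q)=q\Split(H-e;q)$, which is nonzero by transcendence. So the two split reliabilities have opposite signs. Consequently one of $H$ and $H-e$ satisfies the hypothesis of Lemma~\ref{lem:necklace} at $q$. For large even $i,j$, both $\cN_{i,j}(H)$ and its subgraph $\cN_{i,j}(H-e)$ belong to $\cC$. Thus $q\in\overline{\cR(\cC)}$.
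\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Gluing two graphs along a common edge preserves planarity, bipartiteness, and lower bounds on girth. So the first two classes are closed under necklaces. Graphs of girth at least $g$ can have arbitrarily large average degree \cite{Erdos}, and every graph has a bipartite subgraph with at least half of its edges. Hence the first class has $a=\infty$. Simple planar graphs have $a\le3$, and $\Rel(K_4;q)=(1-q)^3(1+3q+6q^2+6q^3)$ has a root in $(-0.63,-0.62)$. Finally, simple graphs excluding a fixed minor have bounded average degree \cite{Mader}, and therefore bounded arboricity. All three statements now follow from Theorem~\ref{thm:main}.
\end{proof}

The class $\mathcal{D}_\Delta$ is not closed under necklaces, so Theorem~\ref{thm:rate} requires a gadget with a terminal of small degree.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
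The simple graphs with at most $n$ vertices form a class with $a=n/2$, and adding pendant vertices does not change the negative roots. Also $a(\mathcal{D}_\Delta)=(\Delta+1)/2$, attained by $K_{\Delta+1}$. So Theorem~\ref{thm:main}(1) gives the first assertion and the right-hand inclusion.

For the remaining assertions, let $-(4n)^{-2/n}\le q<0$, so that $\lambda:=2n|q|^{n/2}\le\frac12$. M\"obius inversion on the partition lattice gives
\[
\Rel(K_n;q)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\,q^{c(\pi)},
\]
where $c(\pi)$ counts edges between distinct blocks. The sum $\Rel+\Split$ is the reliability of the graph with its terminals identified. Applying the same inversion to that graph, we see that $-\Split(K_n;q)$ is the part of the displayed sum in which $\pi$ separates the terminals.

If a largest block of $\pi$ has $n-\ell$ vertices, where $\ell\ge1$, then $c(\pi)\ge n\ell/2$. The factor $(|\pi|-1)!$ counts orderings of the other blocks. A partition with such an ordering is specified by listing $\ell$ vertices and cutting the list into intervals. There are at most $n^\ell2^{\ell-1}$ ways to do this, and at most $2\ell n^{\ell-1}2^{\ell-1}$ in which the list contains a terminal. Hence
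\begin{equation}\label{eq:clique}
\Rel(K_n;q)\ge1-\frac12\sum_{\ell\ge1}\lambda^\ell\ge\frac12,\qquad|\Split(K_n;q)|\le\frac1n\sum_{\ell\ge1}\ell\lambda^\ell\le8|q|^{n/2}.
\end{equation}
If $n\equiv0,3\pmod4$, then $\binom n2-n+1$ is odd, so $\Rel(K_n;-1)<0$ by Proposition~\ref{prop:positive}. As in \cite{Buys}, the sign change produces a root. By \eqref{eq:clique} there is one in $(-1,-(4n)^{-2/n})$, and so within $2\log(4n)/n$ of $-1$.

Finally, let $n=\Delta-2$. We may assume $n$ is large, since for bounded $\Delta$ a large $C$ makes the left-hand interval empty. Form $J$ by joining a new vertex $u$ to two vertices $v,w$ of $K_n$, and take $u,v$ as terminals. Every necklace of $J$ has maximum degree at most $n+2=\Delta$. Put $\rho=\Split(K_n;q)/\Rel(K_n;q)$. Conditioning on the two new edges gives
\begin{align*}
\Rel(J;q)&=(1-q)\Rel(K_n;q)\bigl(1+q+(1-q)\rho\bigr),\\
\Split(J;q)&=q\Rel(K_n;q)\bigl(q+(1-q)\rho\bigr).
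\end{align*}
By \eqref{eq:clique}, $|(1-q)\rho|\le32|q|^{n/2}$. For large $n$ we have $32|q|^{n/2}\le8/n<1-(4n)^{-2/n}\le1+q$, and also $32|q|^{n/2}<|q|$. So both displayed quantities are positive. Lemma~\ref{lem:necklace} now shows that $\overline{\cR(\mathcal{D}_\Delta)}$ contains $[-(4n)^{-2/n},0]$, which gives the left-hand inclusion.
\end{proof}

\section{Future Directions}\label{sec:future}

Our estimates leave the $O(1)$ terms undetermined, and we have not optimized the numerical constants. If $q_n$ is the least real reliability root of a simple graph on $n$ vertices, does $n(1+q_n)-2\log n$ converge? Is $q_n$ a root of $K_n$ whenever $n\equiv0,3\pmod4$? It would also be interesting to find the exact left endpoint for simple planar graphs, where the bounds in Corollary~\ref{cor:classes} are far apart.

A second question concerns the necklace hypothesis. Theorem~\ref{thm:main}(1) shows that $-1$ is a limit of real roots in every subgraph-closed class of unbounded arboricity, but we use necklaces to fill the rest of the interval. We do not know whether every such class has real roots dense in $[-1,0]$. Equivalently, given an open interval $I\subset(-1,0)$, must every simple graph of sufficiently large average degree have a connected subgraph with a reliability root in $I$?

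\end{document}
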